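\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\reals}{{\bf R}}
\newcommand{\complexes}{{\bf C}}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\mesh}{{\cal T}}
\renewcommand{\div}{\mathop{\rm div}\nolimits}
\newenvironment{proof}[1][Proof]{\begin{trivlist}\item[\hskip\labelsep
{\it #1.}]}{\hfill$\Box$\end{trivlist}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\begin{document}
\title{The Green function for finite element operators on arbitrary
shape-regular meshes in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the Green function of the finite element resolvent in a plane
polygon with no assumption of quasi-uniformity. For linear elements, it
follows that a minimum angle condition alone gives maximum-norm stability,
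analyticity and maximal regularity for the semidiscrete parabolic problem,
without logarithmic loss.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\reals^2$ be a polygon whose boundary is divided into a
closed part $D$ and its complement $N$, and let $\mesh$ be a triangulation
of $\Omega$. This paper concerns the finite element approximation of the
mixed problem
\begin{equation}\label{MP}
\left\{\begin{aligned}
&\partial_tu-\div A\nabla u=f, \qquad&&\mbox{in }\Omega\times(0,\infty)\\
&\nu\cdot A\nabla u=0, &&\mbox{on }N\times(0,\infty)\\
&u=0, &&\mbox{on }D\times(0,\infty)\\
&u=u_0, &&\mbox{on }\Omega\times\{0\}.
\end{aligned}\right.
\end{equation}
Here $A$ is an elliptic matrix and $\nu$ is the outward normal. Let $V_h$ be
the space of continuous functions that vanish on $D$ and are polynomials of
degree at most $k$ on each triangle. We write $P_h$ for the orthogonal
projection of $L^2(\Omega)$ onto $V_h$, and $A_h$ for the operator on $V_h$
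defined by the form of the elliptic part of (\ref{MP}). The semidiscrete
problem is
\begin{equation}\label{Semi}
u_h'+A_hu_h=P_hf,\qquad u_h(0)=P_hu_0.
\end{equation}
In general (\ref{Semi}) has no maximum principle. The usual substitute is
the estimate
\begin{equation}\label{Goal}
\|(\lambda+A_h)^{-1}P_hf\|_{L^\infty(\Omega)}
\le\frac C{1+|\lambda|}\|f\|_{L^\infty(\Omega)},
\end{equation}
for $\lambda$ in a sector wider than a half-plane and with $C$ independent
of the mesh.

Estimate (\ref{Goal}) is well understood for quasi-uniform meshes, in which
all triangles have comparable size. Adaptive meshes are only shape-regular:
their angles are bounded below, but the sizes of the triangles may change
geometrically from one layer to the next. To our knowledge it has remained
open whether shape regularity is enough for (\ref{Goal}), even for the heat
equation and linear elements. We show that for linear elements it is enough.
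For elements of any degree we show that (\ref{Goal}) holds on a family of
shape-regular meshes if and only if the numbers
\begin{equation}\label{Lambda}
\Lambda=\|P_h\|_{L^\infty(\Omega)\to L^\infty(\Omega)}
\end{equation}
are bounded. The coefficients need only be bounded and measurable, and
systems are allowed.

We start from the method that Ott, Kim and Brown \cite{OKB}, following
D.~Mitrea and I.~Mitrea \cite{MM}, use for the Stokes system. In the plane a
point mass is only just outside the dual of the energy space. Thus one may
perturb the $L^2$ theory by Sneiberg's theorem, interpolate to obtain a
Green function with gradient in $L^{2,\infty}$, and finish with a local
estimate. This method needs no maximum principle, no comparison with the
continuous Green function and no global inverse inequality, and so it can be
run on any shape-regular mesh. It controls the Green function at distances
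below $|\lambda|^{-1/2}$.

At larger distances a second argument is needed. Energy estimates give
geometric decay across layers of triangles, but on a graded mesh the areas
may grow faster than this. We overcome the difficulty in Proposition
\ref{Weighted} with a test function that is built from the Lagrange
interpolant where the triangles are small compared with $|\lambda|^{-1/2}$
and from $P_h$ where they are large. We never need $P_h$ to be stable in
$W^{1,2}$. The restriction to two dimensions comes from the first argument.
De~Giorgi's example of an unbounded weak solution rules out a local estimate
like ours for systems with measurable coefficients in higher dimensions.

We mention the earlier results that are closest to ours; see
\cite[Chapter 6]{Thomee} for a survey. Schatz, Thom\'ee and Wahlbin
\cite{STW80} proved maximum-norm stability for linear elements in the plane
with a logarithmic factor. Estimates without the logarithm in smooth domains
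are in \cite{STW98} and \cite{BTW}. Maximal regularity was established by
Geissert \cite{Geissert} in smooth domains and by Li and Sun \cite{LS} in
convex polyhedra with continuous Sobolev coefficients. Li \cite{Li} obtained
analyticity and maximal regularity for the heat equation in general polygons
and polyhedra. All of these papers assume that the mesh is quasi-uniform.

Less is known for other meshes. Bakaev, Crouzeix and Thom\'ee \cite{BCT}
prove a resolvent estimate for the Laplacian under conditions on the mesh
that are weaker than quasi-uniformity but still restrict the grading. In the
plane their bound contains a logarithmic factor. Crouzeix and Thom\'ee
\cite{CT01} and Kemmochi and Saito \cite{KS} treat the lumped mass method
under angle conditions that restore a maximum principle. Uniform H\"older
estimates for elliptic problems on nonobtuse meshes are proved in
\cite{DSS}, and a discrete $W^{1,p}$ estimate for $p$ near 2 on
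quasi-uniform meshes may be found in \cite[Section 8.6]{BS}. For the
differential operator itself, heat kernel bounds with complex measurable
coefficients in the plane are due to Auscher, McIntosh and Tchamitchian
\cite{AMT}.

The number $\Lambda$ has been studied by Crouzeix and Thom\'ee \cite{CT87}
and, for linear elements, by Oswald \cite{Oswald}. Diening, Storn and
Tscherpel \cite{DST} show that it is bounded, for every degree $k$, on the
meshes produced by newest vertex bisection from a suitably labelled initial
triangulation. Thus our theorem applies to these adaptive meshes in every
degree.

The {\em Green function} $G_\lambda$ is the kernel of the discrete
resolvent,
\[
(\lambda+A_h)^{-1}P_hf(x)=\int_\Omega G_\lambda(x,y)f(y)\,dy.
\]
Our main theorem follows. The hypotheses and the angle $\vartheta<\pi/2$ of
the form are described in section \ref{Defs}; $\vartheta=0$ for a symmetric
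problem. We use $h(x)$ for the local mesh size at $x$ and ${\cal M}$ for the
Hardy-Littlewood maximal operator.

\begin{theorem}\label{Green}
Suppose that the mesh satisfies (\ref{Shape}) and the form satisfies
(\ref{Form}). Fix $\theta$ with $\pi/2<\theta<\pi-\vartheta$. For
$\lambda=0$ or $|\arg\lambda|\le\theta$, put $\rho=(1+|\lambda|)^{-1/2}$ and
$\ell(x)=\max(\rho,h(x))$. Then for $x,y\in\bar\Omega$ and
$1\le q\le\infty$,
\begin{align}
&|G_\lambda(x,y)|\le C\Big(1+\log^+\frac\rho{h(x)+|x-y|}\Big)
\frac{\rho^2\,\ell(x)^\epsilon}{(\ell(x)+|x-y|)^{2+\epsilon}}
\label{GreenUp}\\
&\|\nabla G_\lambda(\cdot,y)\|_{L^{2,\infty}(\Omega)}\le C
\label{GreenLorentz}\\
&|(\lambda+A_h)^{-1}P_hf(x)|\le C(1+|\lambda|)^{-1}{\cal M}f(x)
\label{GreenMax}\\
&\|(\lambda+A_h)^{-1}P_hf\|_{L^q(\Omega)}
\le C(1+|\lambda|)^{-1}\|f\|_{L^q(\Omega)}.\label{Resolvent}
\end{align}
For $t>0$ and $1\le q\le\infty$ we have
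\begin{equation}\label{Analytic}
\|e^{-tA_h}P_hf\|_{L^q(\Omega)}+t\|A_he^{-tA_h}P_hf\|_{L^q(\Omega)}
\le C\|f\|_{L^q(\Omega)},
\end{equation}
and for $1<s,q<\infty$ the solution of (\ref{Semi}) with $u_0=0$ satisfies
\begin{equation}\label{MaxReg}
\|u_h'\|_{L^s(0,\infty;L^q(\Omega))}+\|A_hu_h\|_{L^s(0,\infty;L^q(\Omega))}
\le C_{s,q}\|f\|_{L^s(0,\infty;L^q(\Omega))}.
\end{equation}
The constants and the exponent $\epsilon>0$ depend on the mesh only through
its smallest angle and $\Lambda$.

If $k=1$, then $\Lambda$ is bounded in terms of the smallest angle. For
every $k$, if (\ref{Goal}) holds with constant $C$, then $\Lambda\le C$.
\end{theorem}

Section \ref{Defs} contains the definitions and the estimates for $P_h$. In
section \ref{Weak} we extend the $L^2$ theory of the discrete problem to
Lorentz spaces and to weighted spaces. Section \ref{Local} is devoted to a
local estimate, and the theorem is proved in section \ref{TheEnd}. The bound
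for $\Lambda$ when $k=1$ is in Appendix \ref{App}.

\section{Notations and definitions}\label{Defs}

\subsection{Domains and meshes}

The {\em polygon} $\Omega$ is a bounded, connected Lipschitz domain whose
boundary consists of finitely many segments. The set
$D\subset\partial\Omega$ is a finite union of closed segments and may be
empty. For $x\in\bar\Omega$ and $r>0$ we let
$\Omega_r(x)=\{z\in\bar\Omega:|z-x|\le r\}$. The measure of this set is at
least $c\min(r,1)^2$.

A {\em mesh} $\mesh$ is a finite conforming triangulation of $\bar\Omega$ by
closed triangles such that $D$ is a union of edges. Our only geometric
assumption is that, for a fixed $M\ge1$,
\begin{equation}\label{Shape}
\mbox{every angle of every triangle in $\mesh$ is at least $1/M$.}
\end{equation}
Let $h_T$ be the diameter of $T$. For each $x\in\bar\Omega$ we fix a
triangle $T_x$ that contains $x$. The triangles at a vertex form a fan with
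a bounded number of members, and so they have comparable diameters. The
{\em mesh size} $h$ is the continuous piecewise linear function whose value
at a vertex is the largest diameter of a triangle at that vertex. Its
gradient is bounded, and two points $x,y\in\bar\Omega$ may be joined in
$\bar\Omega$ by a path of length at most $C|x-y|$. Hence
\begin{equation}\label{hLip}
h_T\le h\le Ch_T\ \mbox{ on }T,\qquad |h(x)-h(y)|\le C|x-y|.
\end{equation}
It follows that if $s\ge h(x)$ and $\sigma(z)=s+|z-x|$, then
\begin{equation}\label{Sigma}
h\le C\sigma\ \mbox{ on }\bar\Omega,\qquad
\max_T\sigma\le C\min_T\sigma,\quad T\in\mesh,
\end{equation}
with $C$ independent of $s$ and $x$.

Constants may depend on $\Omega$, $D$, $M$, $k$, $\theta$, $\vartheta$, the
number $m$ of components, the exponents of the spaces involved, and an upper
bound for $\Lambda$. They have no other dependence on the mesh and are
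independent of $\lambda$. We write $X\approx Y$ when $X/Y$ lies between two
positive constants.

\subsection{Function spaces}

Functions take values in $\complexes^m$. We write $\|\cdot\|_q$ for the norm
of $L^q(\Omega)$, $(u,v)=\int_\Omega u\cdot\bar v\,dx$, and
$\tn u=(u,\nabla u)$. For $1<q<\infty$, the space $W^{1,q}_D$ is the
closure, in the norm $\|\tn u\|_q$, of the smooth functions that vanish near
$D$. It contains the Lipschitz functions that vanish on $D$. These spaces
form a complex interpolation scale \cite{HJKR},
\begin{equation}\label{Complex}
[W^{1,q_0}_D,W^{1,q_1}_D]_t=W^{1,q}_D,\qquad
\frac1q=\frac{1-t}{q_0}+\frac t{q_1}.
\end{equation}
As they are reflexive, the same is true of their antiduals
\cite[Corollary 4.5.2]{BL}. We also use the Lorentz spaces $L^{2,1}$ and
$L^{2,\infty}=(L^{2,1})^*$. They are real interpolation spaces between
$L^{q_0}$ and $L^{q_1}$ whenever $q_0<2<q_1$ \cite{BL}.

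Let ${\cal A}$ be a measurable function on $\Omega$ whose values are complex
$3m\times3m$ matrices, and put $a(u,\phi)=({\cal A}\tn u,\tn\phi)$. We
assume that for all nonzero $u\in W^{1,2}_D$,
\begin{equation}\label{Form}
\|{\cal A}\|_\infty\le M,\qquad
\mathop{\rm Re}a(u,u)\ge M^{-1}\|\tn u\|_2^2,\qquad
|\arg a(u,u)|\le\vartheta<\pi/2.
\end{equation}
The last condition follows from the first two for some $\vartheta$. When $D$
is not empty, (\ref{Form}) includes the operator in (\ref{MP}) and the
system of linear elasticity. When $D$ is empty, one first replaces $u$ by
$e^{-t}u$. The operator $A_h$ is defined by $(A_hv,\phi)=a(v,\phi)$ for
$v,\phi\in V_h$. The adjoint form $a^*(u,\phi)=\overline{a(\phi,u)}$ also
satisfies (\ref{Form}), so each result below applies to it.

We let $I_h$ be the Lagrange interpolant. We also need the operator $\Pi_h$
of Scott and Zhang \cite{SZ}, with the nodes in $D$ assigned to edges in
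$D$. It is a projection of $W^{1,q}_D$ onto $V_h$, it does not depend on
$q$, and under (\ref{Shape}) it satisfies
\begin{equation}\label{SZ}
\|\tn\Pi_hu\|_q\le C\|\tn u\|_q,\qquad 1<q<\infty.
\end{equation}

\subsection{Inequalities}

Since $\theta+\vartheta<\pi$, condition (\ref{Form}) gives, for $\lambda$
and $\rho$ as in Theorem \ref{Green},
\begin{equation}\label{Coercive}
\rho^2\big|\lambda\|u\|_2^2+a(u,u)\big|
\ge c\,(\|u\|_2^2+\rho^2\|\tn u\|_2^2),\qquad u\in W^{1,2}_D.
\end{equation}
In particular, $\lambda+A_h$ is invertible.

For $2<p<\infty$ let $1/\tilde p=1/2+1/p$, so that $1<\tilde p<2$. We will
use the Sobolev inequalities
\begin{equation}\label{Sobolev}
\|u\|_p\le C\|\tn u\|_{\tilde p},\qquad
\|u\|_{\tilde p'}\le C\|\tn u\|_{p'},\qquad
\|u\|_\infty\le C\|\tn u\|_{L^{2,1}(\Omega)}.
\end{equation}
The last holds because $|u(x)|\le C\int_\Omega|\tn u(z)||x-z|^{-1}dz$ and
$|z|^{-1}$ lies in $L^{2,\infty}$. The Gagliardo-Nirenberg inequality
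$\|u\|_\infty\le C\|\tn u\|_p^{2/p}\|u\|_p^{1-2/p}$ implies
\begin{equation}\label{Morrey}
\|u\|_\infty\le Cr^{1-2/p}\|\tn u\|_p\qquad
\mbox{if $u$ is supported in $\Omega_r(x)$.}
\end{equation}
With $u_{x,r}$ the mean of $u$ on $\Omega_r(x)$, we have the Poincar\'e
inequality
\begin{equation}\label{Poincare}
\|u-u_{x,r}\|_{L^q(\Omega_r(x))}\le Cr\|\nabla u\|_{L^q(\Omega_{Cr}(x))}.
\end{equation}

For $v\in V_h$, $T\in\mesh$ and $1\le q\le\infty$, scaling to a reference
triangle gives
\begin{equation}\label{Inverse}
|T|^{-1/q}\|v\|_{L^q(T)}\approx\max_{z\text{ a node of }T}|v(z)|,\qquad
\|\tn v\|_{L^q(T)}\le Ch_T^{-1}\|v\|_{L^q(T)}.
\end{equation}
For a real Lipschitz function $\eta$, put $E_\eta v=\eta v-I_h(\eta v)$.
Then
\begin{equation}\label{Super}
h_T^{-1}\|E_\eta v\|_{L^q(T)}+\|\tn E_\eta v\|_{L^q(T)}
\le C\|\nabla\eta\|_{L^\infty(T)}\|v\|_{L^q(T)}.
\end{equation}
This is a weak form of the superapproximation property of Nitsche and Schatz
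\cite{NS}. To prove it, note that $E_\eta v$ is unchanged on $T$ if we
subtract a constant from $\eta$. Thus we may assume that
$|\eta|\le h_T\|\nabla\eta\|_{L^\infty(T)}$ on $T$, and then (\ref{Inverse})
bounds $\eta v$ and $I_h(\eta v)$ separately.

The projection $P_h$ acts on each component through a real symmetric kernel
$P(x,y)$, and $\Lambda=\sup_x\|P(x,\cdot)\|_1$. We show next that a bound
for $\Lambda$ forces $P$ to decay. The device of commuting with a slowly
varying weight is familiar from the study of inverses of localized matrices;
see Sj\"ostrand \cite{Sj}, for example. For $\gamma>0$ let
\[
K_\gamma(x,y)=\frac{\min(h(x),h(y))^\gamma}{(h(x)+h(y)+|x-y|)^{2+\gamma}}.
\]

\begin{proposition}\label{Kernel}
There is $\gamma\in(0,1/2]$ so that $|P(x,y)|\le CK_{2\gamma}(x,y)$.
\end{proposition}

\begin{proof}
In this proof functions are real and scalar. The projection $P_h$ has norm
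$\Lambda$ on both $L^\infty$ and $L^1$, and $(w,f)=(w,P_hf)$ for $w\in V_h$.
Hence
\begin{equation}\label{InfSup}
\|w\|_q\le\Lambda\sup\{|(w,\phi)|:\phi\in V_h,\ \|\phi\|_{q'}\le1\},
\qquad w\in V_h,\ q=1,\infty.
\end{equation}
Fix $x$ and put $v=P(x,\cdot)$, so that $v\in V_h$ and $(v,\phi)=\phi(x)$
for $\phi\in V_h$. Let $\sigma(z)=h(x)+|z-x|$ and $\sigma_T=\min_T\sigma$.
For $0<s\le3$ let $\eta=\sigma^s$ and $w=I_h(\eta v)$. By (\ref{Sigma}) and
(\ref{Inverse}), $\|w\|_q\approx\|\sigma^sv\|_q$ uniformly in $s$. For
$\phi\in V_h$ we have
\[
(w,\phi)=I_h(\eta\phi)(x)+(v,E_\eta\phi)-(E_\eta v,\phi).
\]
Since $|\nabla\eta|\le Cs\,\sigma_T^{s-1}$ on $T$, (\ref{Super}) gives
\begin{equation}\label{Commute}
|(w,\phi)|\le Ch(x)^s\|\phi\|_{L^\infty(T_x)}
+Cs\sum_T\frac{h_T}{\sigma_T}\,\sigma_T^s\,
\|v\|_{L^\infty(T)}\|\phi\|_{L^1(T)}.
\end{equation}

First take $s=2\gamma$ and use (\ref{InfSup}) with $q=1$. As
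$h_T\le C\sigma_T$ and $|T|\,\|v\|_{L^\infty(T)}\le C\|v\|_{L^1(T)}$, we
obtain
\[
\|\sigma^{2\gamma}v\|_1\le Ch(x)^{2\gamma}+C\gamma\|\sigma^{2\gamma}v\|_1
\]
with $C$ independent of $\gamma$. We fix $\gamma$ small enough to conclude
that $\|\sigma^{2\gamma}v\|_1\le Ch(x)^{2\gamma}$.

Next take $s=2+2\gamma$ and use (\ref{InfSup}) with $q=\infty$. From
(\ref{Commute}) and (\ref{Inverse}),
\[
\|\sigma^sv\|_\infty\le Ch(x)^{2\gamma}
+C\max_T\frac{h_T}{\sigma_T}\,\sigma_T^s\|v\|_{L^\infty(T)}.
\]
A triangle with $h_T\le\delta\sigma_T$ contributes at most
$\delta\|\sigma^sv\|_\infty$ to the maximum. Any other triangle contributes
at most
\[
C\sigma_T^sh_T^{-2}\|v\|_{L^1(T)}
\le C\delta^{-2}\|\sigma^{2\gamma}v\|_1\le C\delta^{-2}h(x)^{2\gamma}.
\]
Choosing $\delta$ small gives
$|P(x,y)|\le Ch(x)^{2\gamma}(h(x)+|x-y|)^{-2-2\gamma}$. The proposition
follows from the symmetry of $P$ and (\ref{hLip}).
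\end{proof}

We fix this $\gamma$ and set $\epsilon=\gamma/4$. Given $x,y\in\bar\Omega$,
$s\ge0$ and exponents $\alpha,\beta\in[0,1+\epsilon]$, define
\begin{equation}\label{Weights}
\begin{gathered}
\sigma_x(z)=s+h(x)+|z-x|,\qquad\sigma_y(z)=s+h(y)+|z-y|,\\
\omega=\sigma_x^\alpha\sigma_y^{-\beta},\qquad
\tau=\min(\sigma_x,\sigma_y).
\end{gathered}
\end{equation}

\begin{corollary}\label{WeightedP}
With $C$ independent of $x$, $y$, $s$, $\alpha$ and $\beta$, we have
\[
\|\omega^{-1}(\tau/h)^{\gamma/2}P_hf\|_2
\le C\|\omega^{-1}(\tau/h)^{\gamma/2}f\|_2.
\]
\end{corollary}

\begin{proof}
The function $\tau$ has Lipschitz constant 1 and $\tau\ge ch$. Thus
$\tau(z)/\tau(z')$ and $h(z')/h(z)$ are both at most
$C(h(z)+h(z')+|z-z'|)/\min(h(z),h(z'))$. By Proposition \ref{Kernel},
\[
(\tau/h)^{\gamma/2}(z)\,|P(z,z')|\,(\tau/h)^{-\gamma/2}(z')
\le CK_\gamma(z,z').
\]
It suffices, therefore, to show that the operator $K$ with kernel $K_\gamma$
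is bounded on $L^2(\omega^{-2}dz)$.

We claim that for $\sigma=\sigma_x$ or $\sigma_y$ and
$0\le b\le2+\gamma/2$,
\begin{equation}\label{Schur}
\int_\Omega K_\gamma(z,z')\sigma(z')^{-b}\,dz'\le C\sigma(z)^{-b}.
\end{equation}
The set where $\sigma(z')\ge\sigma(z)/2$ is handled by the bound
$\int K_\gamma(z,z')\,dz'\le C$. On the remaining set we have
$|z-z'|\ge\sigma(z)/2$ and $h(z')\le C\sigma(z')$. Since $\gamma-b>-2$, this
set contributes at most
\[
C\sigma(z)^{-2-\gamma}\int_{\sigma(z')\le\sigma(z)}\sigma(z')^{\gamma-b}\,dz'
\le C\sigma(z)^{-b},
\]
which proves the claim. The Cauchy-Schwarz inequality and (\ref{Schur}) with
$b=2\beta$ give
$|Kf|^2\le C\sigma_y^{-2\beta}K(\sigma_y^{2\beta}|f|^2)$. We multiply by
$\omega^{-2}=\sigma_y^{2\beta}\sigma_x^{-2\alpha}$, integrate, and use the
symmetry of $K_\gamma$ and (\ref{Schur}) with $b=2\alpha$. The result is
$\|\omega^{-1}Kf\|_2\le C\|\omega^{-1}f\|_2$.
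\end{proof}

\section{Discrete weak solutions}\label{Weak}

We extend the energy estimate for the discrete problem in two directions.
The first is the analogue of the solvability theorem of
\cite[Section 3]{OKB}. To obtain constants that do not depend on the mesh,
we replace $A_h$ by an operator that acts on the fixed scale $W^{1,q}_D$.

We use Sneiberg's theorem \cite{Sn} in the quantitative form given in
\cite[Theorem A.1]{ABES}. Suppose that a linear map $S$ between two
interpolation couples has norm at most $B$ at the endpoints, and that
$\|Su\|\ge b\|u\|$ between the complex interpolation spaces with parameter
$1/2$. Then $\|Su\|\ge(b/5)\|u\|$ for all parameters in a neighborhood of
$1/2$ that depends only on $b/B$.

\begin{theorem}\label{Extrapolate}
There is $\kappa>0$ so that for $|1/q-1/2|<\kappa$ and $v\in V_h$,
\begin{align}
\|\tn v\|_q&\le C\sup\{|a(v,\phi)|:\phi\in V_h,\ \|\tn\phi\|_{q'}\le1\},
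\label{Meyers}\\
\|\tn v\|_{L^{2,\infty}(\Omega)}
&\le C\sup\{|a(v,\phi)|:\phi\in V_h,\ \|\phi\|_\infty\le1\}.
\label{Lorentz}
\end{align}
The constants do not depend on $\Lambda$.
\end{theorem}

\begin{proof}
Define a map $S$ from $W^{1,q}_D$ to the antidual of $W^{1,q'}_D$ by
\[
\langle Su,\phi\rangle=a(\Pi_hu,\Pi_h\phi)
+(\tn(u-\Pi_hu),\tn(\phi-\Pi_h\phi)).
\]
By (\ref{SZ}), $S$ is bounded for $q=4/3$ and $q=4$, uniformly in the mesh.
For $q=2$, (\ref{Form}) gives
\[
\mathop{\rm Re}\langle Su,u\rangle
\ge M^{-1}\|\tn\Pi_hu\|_2^2+\|\tn(u-\Pi_hu)\|_2^2
\ge(2M)^{-1}\|\tn u\|_2^2.
\]
By (\ref{Complex}) and Sneiberg's theorem, there is $\kappa>0$ so that $S$
is bounded below for $|1/q-1/2|<\kappa$. The spaces do not involve the mesh,
so $\kappa$ and the lower bound are uniform. If $v\in V_h$, then
$\langle Sv,\phi\rangle=a(v,\Pi_h\phi)$, and (\ref{Meyers}) follows from
(\ref{SZ}). After decreasing $\kappa$, we also have (\ref{Meyers}) for
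$a^*$.

Given $F\in L^1(\Omega;\complexes^{3m})$, let $\phi_F\in V_h$ solve
\[
a(w,\phi_F)=(\tn w,F),\qquad w\in V_h.
\]
By (\ref{Meyers}) for $a^*$, the linear map $F\mapsto\tn\phi_F$ is bounded
on $L^q$ for $q$ on either side of 2. By real interpolation it is bounded on
$L^{2,1}$, and then (\ref{Sobolev}) gives
$\|\phi_F\|_\infty\le C\|F\|_{L^{2,1}}$. Since $(\tn v,F)=a(v,\phi_F)$, we
obtain (\ref{Lorentz}) by taking the supremum over the unit ball of
$L^{2,1}$.
\end{proof}

The second extension is to weights that behave like powers of the distance
to two points. Such a weight may change by a fixed factor across one
triangle, so the error made in interpolating the natural test function is
not small. This happens only on triangles much larger than $\rho$. There the
mass term dominates and we can correct the error with $P_h$.

\begin{proposition}\label{Weighted}
There is a constant $L\ge1$ with the following property. Let $\lambda$ and
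$\rho$ be as in Theorem \ref{Green}, and let $\omega$ be any of the weights
(\ref{Weights}) with $s=L\rho$. If $v\in V_h$ satisfies
\begin{equation}\label{WMP}
\lambda(v,\phi)+a(v,\phi)=\rho^{-2}(f,\phi)+\rho^{-1}(F,\tn\phi),
\qquad\phi\in V_h,
\end{equation}
then
\[
\|\omega v\|_2+\rho\|\omega\tn v\|_2\le C(\|\omega f\|_2+\|\omega F\|_2).
\]
\end{proposition}

\begin{proof}
Let $E=\|\omega v\|_2+\rho\|\omega\tn v\|_2$. Until the last step, the
constants do not depend on $L$. We have
\begin{equation}\label{Tau}
\tau\ge L\rho,\qquad\tau\ge ch,\qquad|\nabla\omega|\le C\omega/\tau,
\end{equation}
and each of $\omega$, $\tau$ and $h$ varies by at most a constant factor on
a triangle.

Put $e=\omega^2v-I_h(\omega^2v)$. By (\ref{Super}) with $\eta=\omega^2$,
\[
\|\omega^{-1}(\tau/h)e\|_2+\|\omega^{-1}\tau\,\tn e\|_2\le CE.
\]
From this, (\ref{Tau}) and Corollary \ref{WeightedP} we obtain
\begin{equation}\label{eBounds}
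\begin{gathered}
\|\omega^{-1}e\|_2\le CE,\qquad
\rho\|\omega^{-1}\tn e\|_2\le CL^{-1}E,\\
\|\omega^{-1}(\tau/h)^{\gamma/2}P_he\|_2\le CE.
\end{gathered}
\end{equation}

Let $\psi\in V_h$ agree with $P_he$ at the nodes where $h\ge L^{1/2}\rho$
and vanish at the other nodes. By (\ref{Inverse}), the $L^2(T)$ norms of
$\psi$ and of $P_he-\psi$ are at most $C\|P_he\|_{L^2(T)}$. If $\psi$ is not
identically zero on $T$, then $h_T\ge cL^{1/2}\rho$. Hence (\ref{Inverse})
and (\ref{eBounds}) give
\begin{equation}\label{psiBounds}
\|\omega^{-1}\psi\|_2\le CE,\qquad
\rho\|\omega^{-1}\tn\psi\|_2\le CL^{-1/2}E.
\end{equation}
If $P_he-\psi$ is not identically zero on $T$, then $h\le CL^{1/2}\rho$ on
$T$, and so $\tau/h\ge cL^{1/2}$ there. Thus the last estimate in
(\ref{eBounds}) gives
\begin{equation}\label{Tail}
\|\omega^{-1}(P_he-\psi)\|_2\le CL^{-\gamma/4}E.
\end{equation}

Our test function is
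\[
\phi=I_h(\omega^2v)+\psi=\omega^2v-e+\psi\in V_h.
\]
By (\ref{Tau}), (\ref{eBounds}) and (\ref{psiBounds}),
\begin{equation}\label{phiBound}
\|\omega^{-1}\phi\|_2+\rho\|\omega^{-1}\tn\phi\|_2\le CE.
\end{equation}
Since $v\in V_h$, we have $(v,e)=(v,P_he)$. Therefore
\[
(v,\phi)=\|\omega v\|_2^2-(v,P_he-\psi),
\]
and by (\ref{Tail}) the last term has modulus at most $CL^{-\gamma/4}E^2$.

To treat the form $a$, let $R=(0,v\otimes\nabla\omega)$. Then
$\omega\tn v=\tn(\omega v)-R$ and
$\omega^{-1}\tn(\omega^2v)=\tn(\omega v)+R$, while (\ref{Tau}) gives
$\rho\|R\|_2\le CL^{-1}E$. It follows that
\[
\rho^2|a(v,\omega^2v)-a(\omega v,\omega v)|\le CL^{-1}E^2.
\]
Also $\rho^2|a(v,\psi-e)|\le CL^{-1/2}E^2$ by (\ref{eBounds}) and
(\ref{psiBounds}). We combine these estimates, recall that
$\rho^2|\lambda|\le1$, and apply (\ref{Coercive}) to $\omega v$ to find
\begin{align*}
\rho^2|\lambda(v,\phi)+a(v,\phi)|
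&\ge c\,(\|\omega v\|_2^2+\rho^2\|\tn(\omega v)\|_2^2)-CL^{-\gamma/4}E^2\\
&\ge(c'-C'L^{-\gamma/4})E^2.
\end{align*}
On the other hand, (\ref{WMP}) and (\ref{phiBound}) show that the left side
is at most $C(\|\omega f\|_2+\|\omega F\|_2)E$. It remains to fix $L$ large.
\end{proof}

\section{Local regularity}\label{Local}

Fix $p$ with $1/2-\kappa<1/p<1/2$, where $\kappa$ is as in Theorem
\ref{Extrapolate}. The next result is a discrete version of the local
estimate in \cite[Section 4]{OKB}. As in that paper, the exponent on the
right is less than 2, which allows us to apply the estimate to the Green
function. The triangles near $x$ may be arbitrarily small compared with $r$.

\begin{proposition}\label{Reverse}
There is a constant $C_0\ge4$ for which the following holds. Let
$x\in\bar\Omega$, $r\ge h(x)$ and $B=\Omega_{C_0r}(x)$. Suppose that
$v\in V_h$ and that $a(v,\phi)=(f,\phi)$ for every $\phi\in V_h$ supported
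in $B$. Then
\[
|v(x)|\le Cr^{-2/\tilde p}\big(\|v\|_{L^{\tilde p}(B)}
+r\|\tn v\|_{L^{\tilde p}(B)}+r^2\|f\|_{L^{\tilde p}(B)}\big).
\]
\end{proposition}

\begin{proof}
Let $U$ be the union of the triangles that meet $\Omega_{2r}(x)$. By
(\ref{hLip}) these have diameter at most $Cr$, and we choose $C_0$ so that
$U\subset\Omega_{C_0r/2}(x)$. Let $\eta$ be a Lipschitz function that equals
1 on $\Omega_r(x)$, vanishes outside $\Omega_{2r}(x)$, and satisfies
$0\le\eta\le1$ and $|\nabla\eta|\le1/r$. The function $w=I_h(\eta v)$ is
supported in $U$. Since $T_x\subset\Omega_r(x)$, we have $w(x)=v(x)$.

For any $\phi\in V_h$ we may use $I_h(\eta\phi)$ in the equation for $v$.
This gives
\[
a(w,\phi)=(f,I_h(\eta\phi))+[a(\eta v,\phi)-a(v,\eta\phi)]
-a(E_\eta v,\phi)+a(v,E_\eta\phi).
\]
By the product rule, the integrand of the term in brackets is supported in
$U$ and is at most $Cr^{-1}(|v||\tn\phi|+|\tn v||\phi|)$. We use
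(\ref{Inverse}) for the first term and (\ref{Super}) for the last two, and
obtain
\[
|a(w,\phi)|\le C\big(\|f\|_{L^{\tilde p}(U)}
+r^{-1}\|\tn v\|_{L^{\tilde p}(U)}\big)\|\phi\|_{\tilde p'}
+Cr^{-1}\|v\|_{L^p(U)}\|\tn\phi\|_{p'}.
\]
By (\ref{Sobolev}), $\|\phi\|_{\tilde p'}\le C\|\tn\phi\|_{p'}$. Applying
(\ref{Sobolev}) to the product of $v$ and a cutoff function that equals 1 on
$U$ and is supported in $B$, we also have
\[
\|v\|_{L^p(U)}\le C\big(\|\tn v\|_{L^{\tilde p}(B)}
+r^{-1}\|v\|_{L^{\tilde p}(B)}\big).
\]
Thus (\ref{Meyers}) yields
\[
\|\tn w\|_p\le Cr^{-2}\big(\|v\|_{L^{\tilde p}(B)}
+r\|\tn v\|_{L^{\tilde p}(B)}+r^2\|f\|_{L^{\tilde p}(B)}\big).
\]
The proposition follows from (\ref{Morrey}), since $1+2/p=2/\tilde p$.
\end{proof}

For $\lambda$, $\rho$ and $\ell$ as in Theorem \ref{Green}, define
\[
Q_x=T_x\ \mbox{ if }h(x)>\rho,\qquad
Q_x=\Omega_{C_0\rho}(x)\ \mbox{ if }h(x)\le\rho.
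\]
Each weight $\omega$ in Proposition \ref{Weighted} varies by at most a
constant factor on each of these sets. In the first case this follows from
(\ref{Sigma}), and in the second from the inequality $\tau\ge\rho$.

\begin{corollary}\label{Point}
Let $v\in V_h$ and $x\in\bar\Omega$. If $h(x)>\rho$, then
$|v(x)|\le C\ell(x)^{-1}\|v\|_{L^2(Q_x)}$. If $h(x)\le\rho$ and
$\lambda(v,\phi)+a(v,\phi)=\rho^{-2}(f,\phi)$ for every $\phi\in V_h$
supported in $Q_x$, then
\[
|v(x)|\le C\ell(x)^{-1}\big(\|v\|_{L^2(Q_x)}+\rho\|\tn v\|_{L^2(Q_x)}
+\|f\|_{L^2(Q_x)}\big).
\]
\end{corollary}

\begin{proof}
The first statement follows from (\ref{Inverse}). For the second, use
Proposition \ref{Reverse} with $r=\rho$ and right-hand side
$\rho^{-2}f-\lambda v$, and then H\"older's inequality.
\end{proof}

\section{Proof of Theorem \ref{Green}}\label{TheEnd}

\begin{proof}[Proof of Theorem \ref{Green}]
Fix $y\in\bar\Omega$ and a unit vector $\zeta\in\complexes^m$, and put
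$g=G_\lambda(\cdot,y)\zeta$. This is the element of $V_h$ that satisfies
\begin{equation}\label{GreenEq}
\lambda(g,\phi)+a(g,\phi)=\zeta\cdot\overline{\phi(y)},\qquad\phi\in V_h.
\end{equation}

We begin with a weighted estimate for $g$. Let $\omega$ be a weight as in
Proposition \ref{Weighted}, and let $f$ and $F$ be in $L^2$ with $F=0$ on
$Q_y$. Let $u\in V_h$ solve (\ref{WMP}) with $a^*$ and $\bar\lambda$ in
place of $a$ and $\lambda$. Using $g$ as a test function for $u$, and $u$ as
a test function in (\ref{GreenEq}), we obtain
\[
\rho^{-2}(g,f)+\rho^{-1}(\tn g,F)=\zeta\cdot\overline{u(y)}.
\]
Corollary \ref{Point} and Proposition \ref{Weighted} give
\[
|u(y)|\le\frac C{\ell(y)\omega(y)}(\|\omega f\|_2+\|\omega F\|_2).
\]
Taking the supremum over $f$ and $F$ leads to
\begin{equation}\label{GreenWeighted}
\|\omega^{-1}g\|_2+\rho\|\omega^{-1}\tn g\|_{L^2(\Omega\setminus Q_y)}
\le\frac{C\rho^2}{\ell(y)\omega(y)}.
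\end{equation}

First choose $\alpha=0$ and $\beta=1+\epsilon$. Then
$\omega(y)\approx\ell(y)^{-1-\epsilon}$ and
$\|\omega\|_2\le C\ell(y)^{-\epsilon}$. The Cauchy-Schwarz inequality and
(\ref{GreenWeighted}) give
\begin{equation}\label{GreenL1}
\|g\|_1\le C\rho^2.
\end{equation}
It follows from (\ref{GreenEq}) that $|a(g,\phi)|\le C\|\phi\|_\infty$ for
all $\phi\in V_h$. By (\ref{Lorentz}),
\begin{equation}\label{gLorentz}
\|\tn g\|_{L^{2,\infty}(\Omega)}\le C,
\end{equation}
which proves (\ref{GreenLorentz}).

We turn to (\ref{GreenUp}). Fix $x$ and let $d=\ell(x)+|x-y|$. By
(\ref{hLip}), we also have $d\approx\ell(y)+|x-y|$. Suppose first that
$h(x)>\rho$, or that $Q_x\cap Q_y=\emptyset$. We take $\alpha=1+\epsilon$
and $\beta=1$, so that
\[
\omega(x)\approx\ell(x)^{1+\epsilon}/d,\qquad
\omega(y)\approx d^{1+\epsilon}/\ell(y).
\]
If $Q_x\cap Q_y=\emptyset$, the right side of (\ref{GreenEq}) vanishes for
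test functions supported in $Q_x$. Thus in either case Corollary \ref{Point}
and (\ref{GreenWeighted}) give
\[
|g(x)|\le\frac{C\rho^2\,\omega(x)}{\ell(x)\ell(y)\omega(y)}
\le\frac{C\rho^2\ell(x)^\epsilon}{d^{2+\epsilon}},
\]
and this implies (\ref{GreenUp}).

It remains to consider the case where $h(x)\le\rho$ and $Q_x$ meets $Q_y$.
Here $|x-y|\le C\rho$. This is clear if $h(y)\le\rho$. Otherwise $T_y$
contains a point of $\Omega_{C_0\rho}(x)$, and its diameter is at most
$C\rho$ by (\ref{hLip}). Hence $\ell(x)=\rho\approx d$, and we must show
that
\begin{equation}\label{Near}
|g(x)|\le C\Big(1+\log^+\frac\rho{h(x)+|x-y|}\Big).
\end{equation}
Since $\tilde p<2$, (\ref{gLorentz}) implies that
$\|\tn g\|_{L^{\tilde p}(\Omega_r(x))}\le Cr^{2/\tilde p-1}$ for all $r>0$.
By (\ref{Poincare}), the means of $g$ satisfy $|g_{x,r}-g_{x,2r}|\le C$ for
$r\le C\rho$. By (\ref{GreenL1}), $|g_{x,r}|\le C$ for $r\ge\rho$. Summing
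over the dyadic scales between $r$ and $\rho$, and using (\ref{Poincare})
again, we find that for $0<r\le C\rho$,
\begin{equation}\label{Means}
r^{-2/\tilde p}\big(\|g\|_{L^{\tilde p}(\Omega_r(x))}
+r\|\tn g\|_{L^{\tilde p}(\Omega_r(x))}\big)\le C(1+\log^+(\rho/r)).
\end{equation}
Let $r=|x-y|/(2C_0)$. If $r<h(x)$, then (\ref{Near}) follows from
(\ref{Inverse}) on $T_x\subset\Omega_{h(x)}(x)$ and (\ref{Means}) with
radius $h(x)$. If $r\ge h(x)$, we note that $y\notin\Omega_{C_0r}(x)$ and
apply Proposition \ref{Reverse} with $f=-\lambda g$. As
$|\lambda|r^2\le C$, (\ref{Near}) follows from (\ref{Means}) with radius
$C_0r$. This completes the proof of (\ref{GreenUp}).

For fixed $x$, the right side of (\ref{GreenUp}) is a decreasing function of
$|x-y|$. Because $\rho\le\ell(x)$, its integral over $\reals^2$ is at most
$C\rho^2$. This gives (\ref{GreenMax}), where $f$ is extended by zero, and
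also (\ref{Resolvent}) for $q=\infty$. The case $q=1$ is (\ref{GreenL1}),
and the other cases follow by interpolation.

For $t>0$, let $\Gamma$ consist of the arc $|\lambda|=1/t$,
$|\arg\lambda|\le\theta$ and the two rays $|\lambda|\ge1/t$,
$\arg\lambda=\pm\theta$, oriented upward. For $j=0,1$ we have
\[
(-tA_h)^je^{-tA_h}P_h=\frac1{2\pi i}\int_\Gamma(\lambda t)^je^{\lambda t}
(\lambda+A_h)^{-1}P_h\,d\lambda.
\]
Since $\theta>\pi/2$, (\ref{Analytic}) follows from (\ref{Resolvent}).

To prove (\ref{MaxReg}), extend $f$ by zero to negative times. Then $u_h'$
is obtained from $f$ by the Fourier multiplier in time with symbol
$Z(\xi)=i\xi(i\xi+A_h)^{-1}P_h$. By (\ref{GreenMax}) and the vector-valued
maximal inequality of Fefferman and Stein \cite{FS},
\[
\Big\|\Big(\sum_j|Z(\xi_j)f_j|^2\Big)^{1/2}\Big\|_q
\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_q,\qquad1<q<\infty,
\]
for all finite families of real numbers $\xi_j$ and functions $f_j$. In
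other words, the operators $Z(\xi)$ are $R$-bounded on $L^q(\Omega)$. So are
the operators $\xi Z'(\xi)=Z(\xi)-Z(\xi)^2$. The multiplier theorem of Weis
\cite[Theorem 3.4]{Weis} states that a symbol with these two properties
defines a bounded operator on $L^s(\reals;L^q(\Omega))$ for $1<s<\infty$,
with norm controlled by $s$, $q$ and the two $R$-bounds. This gives the
estimate for $u_h'$. The estimate for $A_hu_h=P_hf-u_h'$ follows, since
$P_h$ has norm at most $\Lambda$ on $L^q$.

Finally, $\lambda(\lambda+A_h)^{-1}P_h$ tends to $P_h$ as
$\lambda\to+\infty$, so (\ref{Goal}) implies $\Lambda\le C$. The bound for
$\Lambda$ when $k=1$ is Proposition \ref{Linear}.
\end{proof}

Several questions remain. For $k\ge2$ we do not know whether (\ref{Shape})
alone bounds $\Lambda$. By Theorem \ref{Green}, this is the only obstacle to
(\ref{Goal}) in the plane. In three dimensions, it would be interesting to
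decide whether Proposition \ref{Reverse} has an analogue for the Laplacian
on all shape-regular meshes. We have also made no claim about the stability
of the Ritz projection in the maximum norm on such meshes. This property is
not needed for Theorem \ref{Green}, and our argument does not address it.

\appendix
\section{The $L^2$ projection for linear elements}\label{App}

The mass matrix for linear elements in the plane is diagonally dominant, but
not strictly so. Oswald \cite{Oswald} gives geometric conditions under which
$\Lambda$ is nevertheless bounded, and we do not regard the following
proposition as new. We include a proof that covers mixed boundary conditions
and displays the constant. Let $S_z$ be the union of the triangles at a
vertex $z$, and let $b$ be the largest of the ratios $|S_z|/|T|$ with
$T\subset S_z$. Under (\ref{Shape}), $b$ is bounded in terms of $M$.

\begin{proposition}\label{Linear}
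If $k=1$, then $\Lambda\le4b(1+b)$.
\end{proposition}

\begin{proof}
As the kernel of $P_h$ is real and scalar, it is enough to consider a real
scalar function $f$ with $\|f\|_\infty\le1$. Let $w=P_hf$. For a triangle
$T$ with vertices $z,z',z''$, put $s_T(z)=2w(z)+w(z')+w(z'')$. If $\phi_z$
is the nodal basis function at $z$, then $\int_Tw\phi_z=|T|s_T(z)/12$ and
$\int_T\phi_z=|T|/3$. Hence for every vertex $z\notin D$,
\begin{equation}\label{Nodal}
\Big|\sum_{T\subset S_z}|T|\,s_T(z)\Big|=12|(f,\phi_z)|\le4|S_z|.
\end{equation}

Let $\mu=\|w\|_\infty$. We may assume that $\mu>4b$ and, after changing the
sign of $f$, that $w(z)=\mu$ at a vertex $z$. Then $z\notin D$, and every
term of the sum in (\ref{Nodal}) is nonnegative. Fix a triangle $T$ with
vertices $z,z',z''$. We have
\[
(\mu+w(z'))+(\mu+w(z''))=s_T(z)\le4b,
\]
so both $w(z')$ and $w(z'')$ are at most $4b-\mu$. This number is negative,
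and therefore $z'\notin D$. For every triangle $T'$ at $z'$ we have
$s_{T'}(z')\le2(4b-\mu)+2\mu=8b$, while for $T$ itself
\[
s_T(z')\le3(4b-\mu)+\mu=12b-2\mu.
\]
Now (\ref{Nodal}) at $z'$ gives
$-4|S_{z'}|\le8b|S_{z'}|+(4b-2\mu)|T|$. Dividing by $|T|$, we obtain
$2\mu\le4b+(8b+4)b$, which is the desired bound.
\end{proof}

\end{document}
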